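# Short proofs of the Hölder and geometric inequalities in weak mixed-norm spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun characterized the exponents for which Hölder's inequality holds in mixed weak Lebesgue spaces. They also proved that multiplication by $(|x+y|+|x-y|)^{-\gamma}$ is bounded between iterated weak spaces and, for proportional exponents, between mixed weak spaces. We give short, self-contained proofs of both theorems, treating finite and infinite exponents together. The method also gives the best constant in the first theorem and the exact range of exponents in the second.

## 1. Results

We index spaces by reciprocal exponents. For $a=(a_1,a_2)\in[0,\infty)^2$, put $p_i=1/a_i\in(0,\infty]$. For measurable sets and functions on $\mathbb R^n\times\mathbb R^m$, define

$$|E|_a=\big\|\,\|\mathbf 1_E\|_{L^{p_1}_x}\big\|_{L^{p_2}_y},$$

$$\|f\|_{M(a)}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|_a,\qquad 
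\|f\|_{I(a)}=\big\|\,\|f\|_{L^{p_1,\infty}_x}\big\|_{L^{p_2,\infty}_y},$$

where $L^{\infty,\infty}=L^\infty$. Thus $M(a)$ is the mixed weak space $L^{\vec p,\infty}$, and $I(a)$ is the iterated weak space $L^{p_2,\infty}(L^{p_1,\infty})$. For $\alpha,\beta\ge0$, put

$$K(\alpha,\beta)=\frac{(\alpha+\beta)^{\alpha+\beta}}{\alpha^\alpha\beta^\beta},$$

with $K=1$ if $\alpha\beta=0$. Constants implied by $\lesssim$ depend only on exponents and dimensions.

**Theorem 1.** *Let $a,b\in[0,\infty)^2$. There is a finite $C$ such that*

$$\|fg\|_{M(a+b)}\le C\,\|f\|_{M(a)}\|g\|_{M(b)}\qquad(f\in M(a),\ g\in M(b))$$

*if and only if $a$ and $b$ are linearly dependent. In that case the best constant is $K(\max_i a_i,\max_i b_i)$, and it is attained.*

With $a_i=1/p_i$ and $b_i=1/q_i$, linear dependence is the condition $p_1q_2=p_2q_1$.

For the second theorem let $m=n$, let $v$ be the volume of the unit ball of $\mathbb R^n$, and put

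$$\rho(x,y)=|x+y|+|x-y|,\qquad T_\gamma f=\rho^{-\gamma}f.$$

**Theorem 2.** *Let $a,b\in[0,\infty)^2$, $\gamma=n(b_1+b_2)>0$ and $D=2^{-\gamma}v^{\gamma/n}$. The inequalities*

$$\|T_\gamma f\|_{X(a+b)}\le C\|f\|_{X(a)},\qquad 
\|T_\gamma^{-1}f\|_{X(a)}\ge C^{-1}\|f\|_{X(a+b)}$$

*hold in each of the following cases:*

1. *$X=I$, with $C=D\,K(a_1,b_1)K(a_2,b_2)$;*
2. *$X=M$ and $a,b$ are linearly dependent, with $C=D\,K(\max_i a_i,\max_i b_i)$.*

### Previous work

Apart from the values of the constants, these are the two main results of Chen and Sun [1]: Theorem 2.14 and the four parts of Theorem 3.4. Part (iv) of the latter is misprinted with "$\le$". Its proof gives "$\ge$", as above, and the printed direction fails for distant translates of a cube.

The survey [2] records the Hölder theorem with the constants of [1]. I know of no proofs of the two theorems other than those of Chen and Sun.

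The one-variable weak Hölder inequality with constant $K$ is classical [3, Exercise 1.1.15]. Its level-set proof, which is also the starting point in [1], is reproduced in the Lemma below. Sukochev and Zanin [4] showed that $K$ is optimal for weak Schatten classes.

### What is new

- **Necessity in Theorem 1.** In [1, Example 2.16] this takes three different families of counterexamples, chosen according to which exponents are infinite, together with symmetry and an auxiliary kernel estimate. We use one example for all exponents. It comes from a $2\times2$ linear system and is checked by summing a geometric series.
- **Sufficiency in Theorem 1.** The proof in [1] makes three separate computations. We observe that for dependent exponents all three spaces are weak Lebesgue spaces over a single subadditive set function. The one-variable proof then applies unchanged and gives the best constant.
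- **Theorem 2.** The proof in [1] estimates the iterated norm of $\rho^{-\gamma}$ in three cases, and its mixed norm separately. One pointwise inequality replaces these computations.

Sections 2 and 3 contain the complete proofs. They use only the Minkowski and arithmetic–geometric mean inequalities.

The last two sections are supplements. Section 4 finds the exact range of exponents for $T_\gamma$ on mixed weak spaces, which is larger than the range obtained in [1]. Section 5 gives rearrangement-free proofs of the known inequalities that [1] derives as applications.

## 2. Proof of Theorem 1

Two identities follow directly from the definition of $|E|_a$. Since an indicator equals all its positive powers,

$$|E|_{ta}=|E|_a^{\,t}\qquad(t>0).\tag{1}$$

If $A_k\subset\mathbb R^n$ and $B_k\subset\mathbb R^m$ have finite positive measure and the $B_k$ are disjoint, then

$$\Big|\bigcup_k A_k\times B_k\Big|_a=\big\|\big(|A_k|^{a_1}|B_k|^{a_2}\big)_k\big\|_{\ell^{1/a_2}}.\tag{2}$$

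Both identities remain valid when some $a_i$ vanish.

### Necessity

Let $a,b$ be linearly independent. Taking logarithms, we can solve

$$\sigma_1^{a_1}\sigma_2^{a_2}=\tfrac12,\qquad \sigma_1^{b_1}\sigma_2^{b_2}=2\tag{3}$$

for $\sigma_1,\sigma_2>0$. For $k\ge0$ choose $R_k=A_k\times B_k$ with $|A_k|=\sigma_1^k$, $|B_k|=\sigma_2^k$ and the $B_k$ disjoint. Put

$$f=\sum_{k\ge0}2^k\mathbf 1_{R_k},\qquad g=\sum_{k\ge0}2^{-k}\mathbf 1_{R_k}.\tag{4}$$

By (2),

$$\lambda|\{f>\lambda\}|_a=\big\|(\lambda2^{-k})_{k:\,\lambda2^{-k}<1}\big\|_{\ell^{1/a_2}},\qquad
\lambda|\{g>\lambda\}|_b=\big\|(\lambda2^{k})_{k:\,\lambda2^{k}<1}\big\|_{\ell^{1/b_2}}.$$

Each sequence, listed in decreasing order, is dominated by $(1,\frac12,\frac14,\dots)$. Hence $f\in M(a)$ and $g\in M(b)$.

On the other hand, $fg$ is the indicator of $\bigcup_kR_k$, and independence forces $a_2+b_2>0$. So (2) gives

$$\|fg\|_{M(a+b)}=\|(1,1,1,\dots)\|_{\ell^{1/(a_2+b_2)}}=\infty.$$

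### Sufficiency

Let $\mu$ be a monotone, subadditive set function on the measurable subsets of a Euclidean space, vanishing exactly on the Lebesgue null sets. Write

$$[h]_\alpha=\sup_{\lambda>0}\lambda\,\mu\{|h|>\lambda\}^\alpha\quad(\alpha>0),\qquad [h]_0=\|h\|_\infty.$$

**Lemma.** *If $\alpha,\beta\ge0$ and $[f]_\alpha,[g]_\beta<\infty$, then $[fg]_{\alpha+\beta}\le K(\alpha,\beta)[f]_\alpha[g]_\beta$.*

*Proof.* The claim is trivial if $\alpha\beta=0$ or if $f$ or $g$ vanishes almost everywhere. Otherwise normalize $[f]_\alpha=[g]_\beta=1$. Any $\lambda>0$ can be written as $(\alpha t)^{-\alpha}(\beta t)^{-\beta}$ with $t>0$. Then

$$\mu\{|fg|>\lambda\}\le\mu\{|f|>(\alpha t)^{-\alpha}\}+\mu\{|g|>(\beta t)^{-\beta}\}\le(\alpha+\beta)t.$$

Hence $\lambda\,\mu\{|fg|>\lambda\}^{\alpha+\beta}\le K(\alpha,\beta)$. ∎

If $a,b$ are dependent, write $a=\alpha u$ and $b=\beta u$, where $u\in[0,1]^2$ and $\max_i u_i=1$. Thus $\alpha=\max_i a_i$ and $\beta=\max_i b_i$.

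Both exponents $1/u_i$ are at least $1$, so $\mu(E)=|E|_u$ is subadditive by Minkowski's inequality. By (1), the quasi-norms of $M(a)$, $M(b)$ and $M(a+b)$ are exactly $[\,\cdot\,]_\alpha$, $[\,\cdot\,]_\beta$ and $[\,\cdot\,]_{\alpha+\beta}$ for this $\mu$. The Lemma is therefore the required inequality.

### The best constant

Choose $i$ with $u_i=1$. Let $t$ be the first coordinate of $x$ if $i=1$, and of $y$ if $i=2$. Let $Q=(0,1)^{n+m}$. Then $\mu(Q\cap\{t\in J\})=|J|$ for intervals $J\subset(0,1)$. Hence

$$f=t^{-\alpha}\mathbf 1_Q,\qquad g=(1-t)^{-\beta}\mathbf 1_Q$$

satisfy $[f]_\alpha=[g]_\beta=1$. The weighted arithmetic–geometric mean inequality gives $fg\ge K(\alpha,\beta)$ on $Q$. So $[fg]_{\alpha+\beta}\ge K(\alpha,\beta)$, and Theorem 1 is proved. ∎

**Comparison with the constants in [1].** If $a=0$ or $b=0$, both constants are $1$. Otherwise put $c=a+b$, $\theta=\alpha/(\alpha+\beta)$ and $H=\theta^{-\theta}(1-\theta)^{-(1-\theta)}\in(1,2]$. Our constant is $H^{\max(c_1,c_2)}$. The constant in [1] is

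$$2^{(c_1-c_2)_+}H^{c_2}\quad\text{if }c_2>0,\qquad 2^{(c_1-1)_+}H\quad\text{if }c_2=0.$$

Ours is never larger. It is strictly smaller, for example, when $c_1>c_2>0$ and $\alpha\ne\beta$.

## 3. Proof of Theorem 2

Put $w(x)=v|x|^n$, so that $|\{w<t\}|=t$. The triangle inequality gives $\rho\ge2\max(|x|,|y|)$. Therefore, almost everywhere,

$$D^{-1}\rho^{-\gamma}\ \le\ \max\big(w(x),w(y)\big)^{-b_1-b_2}\ \le\ w(x)^{-b_1}\,w(y)^{-b_2}.\tag{5}$$

*Case 1.* Take $\mu$ to be Lebesgue measure on $\mathbb R^n$, so that $[w^{-b_i}]_{b_i}=1$. By (5) and the Lemma in the variable $x$,

$$[T_\gamma f(\cdot,y)]_{a_1+b_1}\le D\,K(a_1,b_1)\,w(y)^{-b_2}\,[f(\cdot,y)]_{a_1}.$$

The Lemma in the variable $y$ now gives the first inequality of the theorem.

*Case 2.* The middle function in (5) exceeds $t^{-b_1-b_2}$ exactly on a product of two balls of volume $t$. Its $M(b)$ quasi-norm is therefore $1$, and Theorem 1 gives the first inequality.

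In both cases, the second inequality is the first one applied to $T_\gamma^{-1}f$. ∎

Taking $a=0$ also gives the two weak-type geometric inequalities of [1, Theorem 3.1].

## 4. The exact range of exponents

Chen and Sun noted that the homogeneity condition is necessary. They also gave counterexamples on mixed weak spaces with $p_1=q_1$ or $p_2=q_2$ [1, Remarks 3.5 and 3.6]. The following theorem settles all exponents.

**Theorem 3.** *Let $\gamma>0$, $a,c\in[0,\infty)^2$ and $b=c-a$. Then $T_\gamma:I(a)\to I(c)$ is bounded if and only if*

$$b_1,b_2\ge0,\qquad n(b_1+b_2)=\gamma.\tag{6}$$

*Moreover, $T_\gamma:M(a)\to M(c)$ is bounded if and only if (6) holds and $b_i>0$ whenever $a_i>0$.*

In particular, the hypothesis $p_1q_2=p_2q_1$ in [1, Theorem 3.4(iii)] can be dropped whenever $q_1<p_1$ and $q_2<p_2$.

*Proof.* **Necessity of (6).** Replacing $f$ by $f(R\,\cdot)$ multiplies either quasi-norm of index $a$ by $R^{-n(a_1+a_2)}$. Since $\rho$ is homogeneous of degree one, boundedness forces $n(b_1+b_2)=\gamma$.

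Next test on $\mathbf 1_{A\times B}$, with $A,B$ in the unit ball, where $\rho\le4$. This shows that $|A|^{b_1}|B|^{b_2}$ is bounded, so $b_1,b_2\ge0$. Together with Theorem 2, this settles the iterated spaces. Assume (6) from now on.

**Unboundedness if $b_i=0<a_i$ for some $i$.** Let $j$ be the other index. Then $b_j=\gamma/n$, so $a,b$ are independent. The solution of (3) has $\sigma_j=2^{n/\gamma}$ and $\sigma_i<1$.

Choose both $(A_k)$ and $(B_k)$ to be consecutive annuli about the origin, starting with a ball. In each family the annuli up to index $k$ have total volume $\lesssim2^{kn/\gamma}$. Hence $\rho^{-\gamma}\gtrsim2^{-k}$ on $R_k$. The functions in (4) then satisfy $f\in M(a)$ and $T_\gamma f\gtrsim fg\notin M(c)$.

**Boundedness otherwise.** Choose $\varepsilon>0$ so that $d=b-\varepsilon a$ has nonnegative entries. Then $c=(1+\varepsilon)a+d$. It suffices to show that

$$\|f\|_{M(a)}\le1\quad\Longrightarrow\quad |E|_c\lesssim1,\qquad\text{where } E=\{|T_\gamma f|>1\}.$$

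Indeed, applying this to $R^{n(a_1+a_2)}f(R\,\cdot)$ gives $\lambda|\{|T_\gamma f|>\lambda\}|_c\lesssim1$ for $\lambda=R^{-n(c_1+c_2)}$, which is an arbitrary positive number.

Put $E_0=E\cap\{\rho\le1\}$ and $E_k=E\cap\{2^{k-1}<\rho\le2^k\}$ for $k\ge1$. Each $E_k$ lies in a product of two balls of radius $2^k$. So $|E_0|_c\lesssim1$ and

$$|E_k|_d\lesssim2^{kn(d_1+d_2)}\le2^{k\gamma}.$$

For $k\ge1$ we have $|f|>2^{(k-1)\gamma}$ on $E_k$, so $|E_k|_a\lesssim2^{-k\gamma}$. The ordinary Hölder inequality in each variable, together with (1), gives

$$|E_k|_c\le|E_k|_a^{1+\varepsilon}\,|E_k|_d\lesssim2^{-k\gamma\varepsilon}.$$

Finally let $s=\max_i c_i$. By (1) and Minkowski's inequality,

$$|E|_c^{1/s}\le\sum_{k\ge0}|E_k|_c^{1/s}\lesssim1.\qquad∎$$

## 5. The applications

Corollaries 3.3 and 3.8 of [1] recover three known inequalities using rearrangement theorems: Chen's geometric inequality [5], the reverse Hardy–Littlewood–Sobolev (HLS) inequality [6, 7], and the HLS inequality itself. Here are direct proofs. No novelty is claimed for this section.

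### Chen's inequality and reverse HLS

Let $0<p,q<s\le\infty$ and $\gamma/n=1/p+1/q-2/s$. The two inequalities are the cases $s=\infty$ and $s=1$ of

$$\|f\|_p\|g\|_q\lesssim J:=\big\|f(x)g(y)|x-y|^\gamma\big\|_{L^s(\mathbb R^{2n})}.$$

We may assume that $J<\infty$ and that $f,g$ are nonzero. Put $\alpha=1/s$ and $\beta=\gamma/n$. For each $y$, the Lemma with Lebesgue measure and Chebyshev's inequality give

$$[f]_{\alpha+\beta}\lesssim\big[f\,|\cdot-y|^\gamma\big]_\alpha\le\big\|f\,|\cdot-y|^\gamma\big\|_s.$$

Multiply by $|g(y)|$ and take the $L^s$ norm in $y$. This gives $[f]_{\alpha+\beta}[g]_\alpha\lesssim J$. By symmetry, $[f]_\alpha[g]_{\alpha+\beta}\lesssim J$.

As in [1], we finish with the standard estimate [3, Proposition 1.1.14]

$$\|h\|_{1/(\alpha+\theta\beta)}\lesssim[h]_{\alpha+\beta}^{\theta}[h]_\alpha^{1-\theta}\qquad(0<\theta<1).$$

Choose $\theta\in(0,1)$ with $1/p=\alpha+\theta\beta$. Then $1/q=\alpha+(1-\theta)\beta$, and

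$$\|f\|_p\|g\|_q\lesssim\big([f]_{\alpha+\beta}[g]_\alpha\big)^\theta\big([f]_\alpha[g]_{\alpha+\beta}\big)^{1-\theta}\lesssim J.$$

### HLS

Let $1<p,q<\infty$ and $\gamma/n=1/p'+1/q'<1$. Let $f,g\ge0$ with $\|f\|_p=\|g\|_q=1$. We show that

$$\iint f(x)g(y)|x-y|^{-\gamma}\,dx\,dy\lesssim1,$$

using a pointwise form of the splitting in [8, §4.3].

By symmetry it suffices to integrate over the set where $f(x)^p\le g(y)^q$. Fix $y$ with $0<g(y)<\infty$, and define $R$ by $R^{-n}=g(y)^q$. Use $f\le R^{-n/p}$ where $|x-y|\le R$, and Hölder's inequality where $|x-y|>R$. This gives

$$\int_{\{f^p\le g(y)^q\}}\frac{f(x)}{|x-y|^\gamma}\,dx\lesssim R^{-n/p}R^{n-\gamma}+R^{n/p'-\gamma}=2\,g(y)^{q-1}.$$

Multiplying by $g(y)$ and integrating in $y$ completes the proof.
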